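# Optimal sphere clusters are usually not lattice packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the plane, every packing of $n$ congruent discs with the most contacts lies on the triangular lattice. We prove that the three-dimensional analogue fails for a set of $n$ of lower density at least $3/4$. To do so we determine the largest contact number of a lattice packing of $n$ balls up to $O(n^{1/6})$, and show that twinned crystals improve its oscillating term of order $n^{1/3}$. We also prove a Harborth-type inequality for all close packings, with arbitrary stacking, which gives their exact maximum for infinitely many $n$. Finally, for unrestricted packings and large $n$, we improve the upper bound $6n-0.926n^{2/3}$ to $6n-3.8n^{2/3}$.

## 1. Introduction

We identify a finite packing of congruent balls in $\mathbb R^3$ with its set $X$ of centres. Let $E(X)$ be the number of touching pairs, and call
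$$d(X)=6|X|-E(X)$$
the *deficit*. We consider three maxima of $E(X)$ subject to $|X|=n$:

- $C(n)$, over all packings.
- $C_{\rm cp}(n)$, over subsets of *close packings*. These are stacks of triangular layers, each resting in either of the two families of hollows of the previous layer. By Hales [10], they are exactly the packings in which every ball touches twelve others.
- $C_{\rm lat}(n)$, over subsets of lattice packings. Bezdek [4] showed that this maximum is attained in the face-centred cubic (FCC) lattice.

Thus $C_{\rm lat}\le C_{\rm cp}\le C$. Put $\gamma=6\sqrt[3]2=7.559\ldots$

### Previous results

In the plane, Harborth [11] found the maximum $\lfloor 3n-\sqrt{12n-3}\rfloor$. Heitmann and Radin [12] proved that every maximizer lies on the triangular lattice.

In space, Bezdek [4] proved $C(n)<6n-0.695n^{2/3}$ and $C_{\rm lat}(n)<6n-3.665n^{2/3}$. The best general bound has been $C(n)<6n-0.926n^{2/3}$, due to Bezdek and Reid [5]. Strachan [13] recently determined $C(n)$ for $n\le9$ and proved
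$$C_{\rm lat}(n)\le 6n-6\cdot 2^{-1/6}n^{2/3},\qquad C_{\rm lat}(n)=6n-(\gamma+o(1))n^{2/3}.$$
Strachan also showed that $C(n)>6n-\gamma n^{2/3}$ at the sizes $n_k$ of Theorem C below.

For leading-order results on fixed periodic structures, see also Barber and Erde [2] and Cicalese, Kreutz and Leonardi [6]. The latter show that FCC asymptotically beats the hexagonal close packing. Small twinned clusters are familiar from numerical work such as [7].

### New results

Write $\{\cdot\}$ for the fractional part, and set
$$\theta_n=\{12\sqrt[3]{4n}\},\qquad g(\theta)=\sqrt\theta-\theta,\qquad g_4(\theta)=\min_{0\le j\le3}g(\{\theta+j/4\}).$$

**Theorem A (the lattice problem).**
$$C_{\rm lat}(n)=6n-\gamma n^{2/3}-g(\theta_n)\,(n/2)^{1/3}+O(n^{1/6}).$$

**Theorem B (lattices are usually not optimal).**
$$C(n)\ge C_{\rm cp}(n)\ge 6n-\gamma n^{2/3}-g_4(\theta_n)\,(n/2)^{1/3}-O(n^{1/6}).$$
For each compact interval $I\subset(1/64,49/64)$ there is $c>0$ such that
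$$C(n)\ge C_{\rm lat}(n)+cn^{1/3}$$
for all large $n$ with $\theta_n\in I$. In particular, the integers $n$ for which no packing with $C(n)$ contacts is part of a lattice packing have lower density at least $3/4$.

**Theorem C (all close packings).** For $n\ge38$,
$$C_{\rm cp}(n)\le 6n-\gamma n^{2/3}+2.1+n^{-1/3}.$$
For every $k\ge1$, the truncated octahedron with $n_k=16k^3+15k^2+6k+1$ balls is exactly optimal among close packings:
$$C_{\rm cp}(n_k)=C_{\rm lat}(n_k)=6n_k-(48k^2+30k+6).$$

**Theorem D (all packings).** For all sufficiently large $n$,
$$C(n)\le 6n-3.8n^{2/3}.$$

Theorems A and C give $C_{\rm cp}(n)=6n-\gamma n^{2/3}+O(n^{1/3})$. So the gain in Theorem B has the largest order possible for close packings.

We do not determine the coefficient of $n^{2/3}$ for unrestricted packings, or prove that it exists. Theorem D reduces the ratio between its bounds from more than $8$ to less than $2$. Only Theorem D relies on computer-assisted results, namely those of Hales.

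## 2. Close packings: proof of Theorem C

We first refine Harborth's inequality by a term that measures the asymmetry between the two families of hollows.

**Lemma 1.** Let $Y$ be a finite nonempty subset of the triangular lattice, and put $p=3|Y|-E(Y)$. Fix one of the two translation classes of unit lattice triangles. Let $t_j$ count the triangles of this class with exactly $j$ vertices in $Y$, and put $s=1+(t_2-t_1)/3$. Then $p=t_1+t_2$ and
$$p^2-3s^2\ge 12|Y|-3. \tag{1}$$

*Proof.* Each point lies in three triangles of the class, and each edge lies in one. Hence
$$t_1+2t_2+3t_3=3|Y|,\qquad t_2+3t_3=E(Y),$$
which gives $p=t_1+t_2$.

The centres of the triangles of the other class are the vertices of a second triangular tiling. Its tiles are of two kinds: translates of a triangle $\Delta$ centred at the lattice points, and translates of $-\Delta$ concentric with the chosen triangles. A tile of the second kind shares its sides with the tiles centred at the three vertices of its triangle.

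Let $K$ be the union of the tiles centred at points of $Y$ and the tiles whose triangles have at least two vertices in $Y$. It consists of
$$|Y|+t_2+t_3=2|Y|+s-1$$
tiles. Its boundary has $t_1$ unit sides with outer normals of $\Delta$, and $t_2$ unit sides with outer normals of $-\Delta$.

Apply the Wulff–Minkowski inequality $\int_{\partial K}h_W(\nu)\ge2\sqrt{|K||W|}$, where $h_W$ is the support function of $W=t_1\Delta+t_2(-\Delta)$. With $Q=t_1^2+4t_1t_2+t_2^2$, the integral is $\frac23Q|\Delta|$, and $|W|=Q|\Delta|$. Therefore $Q\ge9(2|Y|+s-1)$. Since $Q=\frac32p^2-\frac92(s-1)^2$, this is (1). ∎

By the reverse Cauchy–Schwarz inequality, (1) implies
$$ap+bs\ge2\sqrt{3a^2-b^2}\,\sqrt{|Y|-\tfrac14}\qquad(\sqrt3\,a\ge|b|). \tag{2}$$

Define $S$ on $[0,3]$ by $S(3-\lambda)=S(\lambda)$ and
$$S(\lambda)=\begin{cases}3+3\lambda+\lambda^2/2,&0\le\lambda\le1,\\ 27/4-(\lambda-3/2)^2,&1\le\lambda\le2.\end{cases}$$
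This is the cross-sectional profile of a truncated octahedron, and $\int_0^3S=16$. Put $R=\sqrt S$.

**Lemma 2.** Let $Y,Y'$ be nonempty subsets of two different layers of a close packing. Suppose they have $m,m'$ points, with $q$ contacts between them, and define $p,p'$ as in Lemma 1. For every $\lambda\in[0,3]$,
$$\frac{p+p'}2+(3-\lambda)m+\lambda m'-q\ \ge\ R(\lambda)\Bigl(\sqrt{m-\tfrac14}+\sqrt{m'-\tfrac14}\Bigr).$$

*Proof.* If the layers are adjacent, the sites of each correspond to a class of triangles in the other. Use these classes to define $t_j,s,s'$. If they are not adjacent, then $q=0$ and any classes will do.

Since $j\le\lambda+(j-\lambda)_+$,
$$q\le\lambda m'+\sum_j(j-\lambda)_+t_j=\lambda m'+(3-\lambda)m-\alpha p-\beta(s-1).$$
Here $(\alpha,\beta)$ equals
$$\bigl(\tfrac\lambda2,-\tfrac\lambda2\bigr),\qquad\bigl(\tfrac12,\lambda-\tfrac32\bigr),\qquad\bigl(\tfrac{3-\lambda}2,\tfrac{3-\lambda}2\bigr)$$
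on $[0,1]$, $[1,2]$, $[2,3]$ respectively. Exchanging the layers and replacing $\lambda$ by $3-\lambda$ gives
$$q\le\lambda m'+(3-\lambda)m-\alpha p'+\beta(s'-1).$$
Averaging the two bounds, the left side of the lemma is at least
$$\tfrac12[(1+\alpha)p+\beta s]+\tfrac12[(1+\alpha)p'-\beta s'].$$
Now use (2) and $3(1+\alpha)^2-\beta^2=S$. ∎

### Summing over the layers

Let $X$ be a subset of a close packing with $n=16L^3\ge38$ points, so that $L>4/3$. Let its nonempty layers have sizes $m_1,\dots,m_T$, in order. As in Knothe's proof of the Brunn–Minkowski inequality, we match slices by volume. Choose $0=\lambda_0<\dots<\lambda_T=3$ with
$$m_i=L^3\int_{I_i}S,\qquad I_i=[\lambda_{i-1},\lambda_i],\qquad \ell_i=|I_i|.$$

We have $d(X)=3n+\sum p_i-\sum q_i$, where $q_i$ counts the contacts between layers $i$ and $i+1$. Apply Lemma 2 to these layers with $\lambda=\lambda_i$. Bound the remaining terms $p_1/2$ and $p_T/2$ by (1). This gives
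$$d(X)\ge\sum_iF_i,\qquad F_i=\ell_im_i+\bigl(R(\lambda_{i-1})+R(\lambda_i)\bigr)\sqrt{m_i-\tfrac14}. \tag{3}$$

On $[0,1]$ we have $R'^2=\frac12+\frac3{4S}\le\frac12+\frac1{4(1+\lambda)}$. On $[1,2]$ the graph of $R$ is a circular arc with $R'^2\le1/26$. It follows that $R$ is concave, and
$$\sqrt3\le R\le\tfrac32\sqrt3,\qquad R'(0)-R'(3)=\sqrt3,\qquad\int_0^3R'^2<1.39.$$

Let $M_i$ and $\rho_i^2$ be the means of $R$ and $R^2$ on $I_i$, and let $J_i$ be the decrease of $R'$ inside $I_i$. Concavity and Wirtinger's inequality give
$$0\le2M_i-R(\lambda_{i-1})-R(\lambda_i)\le\frac{\ell_iJ_i}4,\qquad 0\le\rho_i^2-M_i^2\le\frac{\ell_i}{\pi^2}\int_{I_i}R'^2.$$
Put $\nu_i=\rho_i\bigl(2\rho_i-R(\lambda_{i-1})-R(\lambda_i)\bigr)/\ell_i$. Since $2\rho_i/(\rho_i+M_i)\le6/5$,
$$0\le\nu_i\le\frac{\rho_iJ_i}4+\frac6{5\pi^2}\int_{I_i}R'^2 .$$
Consequently
$$\sum_i\nu_i\le\tfrac98+0.17<1.3,\qquad \nu_i\le0.31\rho_i^2. \tag{4}$$

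### The estimate for one layer

Drop the index $i$. We claim that
$$F\ge\frac{3m}L-\frac4{15}\ell-\nu-\frac{3\nu^2}{4(L\rho^2-\nu)}. \tag{5}$$
Put $z=\sqrt{L\ell}$, so that $\sqrt m=L\rho z$, and put $\varepsilon=2m-2\sqrt{m(m-1/4)}\le2-\sqrt3$. Substitution in (3) gives
$$F-\frac{3m}L\ge G-\nu z^3-\frac{\varepsilon}{Lz},\qquad G=L\rho^2z(z-1)^2(z+2).$$
For $m\ge4$ and $y\ge0$, minimizing over $y$ shows that
$$m(y-1)^2(y+2)+\tfrac4{15}y^3\ge2m-2m\sqrt{\tfrac m{m+4/15}}\ge\varepsilon. \tag{6}$$

*Suppose $z\le1$.* If $m\ge4$, then (6) with $y=z$ gives $\varepsilon/(Lz)\le G+\frac4{15}\ell$. If $m\le3$, the same bound holds: we have $z^2\le3m/16$, so $m(z-1)^2(z+2)\ge3/8>\varepsilon$. As $\nu z^3\le\nu$, (5) follows.

*Suppose $z=1+t>1$.* Then $m>4$, and (6) with $y=1$ gives $\varepsilon/(Lz)\le\frac4{15}\ell$. Also
$$G-\nu(z^3-1)\ge3(L\rho^2-\nu)t^2-3\nu t\ge-\frac{3\nu^2}{4(L\rho^2-\nu)}.$$
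This proves (5).

Summing (5), and using (4) and $L>4/3$, we obtain
$$d(X)\ge48L^2-0.8-1.3-\frac{0.75\cdot1.3\cdot0.31}{L-0.31}\ge\gamma n^{2/3}-2.1-n^{-1/3}. \tag{7}$$

### Exact values

The truncated octahedron is
$$T_k=\{x\in\mathbb Z^3:\ x_1+x_2+x_3\equiv k\!\!\pmod2,\ \|x\|_\infty\le2k,\ \|x\|_1\le3k\},$$
with contact distance $\sqrt2$. Its size is the Ehrhart polynomial $n_k$ of the permutohedron. Its deficit is the number of lines in the six contact directions that meet it. Each of the six projections is a lattice hexagon of area $8k^2$ with $10k$ boundary points. By Pick's theorem, $d(T_k)=48k^2+30k+6$.

With $t=k+5/16$,
$$n_k=16t^3+\tfrac{21}{16}t+\tfrac{13}{128},\qquad d(T_k)=48t^2+\tfrac{21}{16}. \tag{8}$$
Expanding shows $432n_k^2\ge(48t^2+21/8)^3$ for $t\ge1$. That is, $\gamma n_k^{2/3}\ge d(T_k)+21/16$.

For $k\ge2$, (7) therefore gives $d(X)>d(T_k)-1$ whenever $|X|=n_k$. For $k=1$ the same follows from $\gamma\,38^{2/3}>85.4$ and $d(T_1)=84$. Deficits are integers, so Theorem C is proved. ∎

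## 3. The upper bound for lattices

Let $\Lambda=\{x\in\mathbb Z^3:x_1+x_2+x_3\text{ even}\}$ be the FCC lattice. Its contact vectors are the *roots* $\pm e_i\pm e_j$. A *run* of $X\subset\Lambda$ is a maximal string of consecutive points of $X$ in one of the six root directions. The number of runs is $d(X)$.

There are fourteen *facet forms* $f$:

- the six square forms $\pm x_i$, with weight $A_f=1$;
- the eight hexagonal forms $\frac12(\pm x_1\pm x_2\pm x_3)$, with weight $A_f=3$.

They are integral on $\Lambda$ and take values $0,\pm1$ on roots.

A *block* is a set $P=\{x\in\Lambda:f(x)\le h_f\text{ for all }f\}$ with integers $h_f$. It is *regular of size $L$* if $h_f=2L+O(1)$ for the square forms and $h_f=\frac32L+O(1)$ for the hexagonal forms. Throughout, $L$ is large.

We say that a packing has *index* $m$ if it has
$$\frac{m^3}{6912}+O(m)\ \text{ balls and deficit }\ \frac{m^2}{48}+O(1).$$
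The constants here will depend only on those in the definition of regularity. By (8), $T_k$ has index $48k+15$. For bounded $A$ and $m=48L+O(1)$, adding $AL^2+O(L)$ balls and $2AL+O(1)$ to the deficit raises the index by $A$.

**Lemma 3.** A regular block of size $L$ has an integer index $m=48L+O(1)$. Raising $h_f$ by one raises the index by $A_f$.

*Proof.* The facet belonging to $f$ is within $O(1)$ of a square or regular hexagon whose sides are $L$ root steps long. It therefore has $A_fL^2+O(L)$ points, and $2A_fL+O(1)$ runs parallel to its plane.

Let $x$ lie in this facet, and let $v$ be a root with $f(v)=1$. Every adjacent facet form $f'$ has $f'(v)\ge0$, and the other facets are far from $x$. Hence $x-v\in P$. So deleting the facet destroys exactly its parallel runs, which proves the second assertion.

Every regular block arises from some $T_k$, with $k$ even, by boundedly many additions and deletions of facets. This proves the first assertion. ∎

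Put $b_m=m^2/48$. Define a continuous increasing function $\Psi$ by $\Psi(0)=0$ and $\Psi'(t)=(t-b_m)/2$ on $(b_m,b_{m+1})$. Explicitly,
$$\Psi(b_m+p)=\frac{m^3}{6912}-\frac m{27648}+\frac{p^2}4\qquad(0\le p\le b_{m+1}-b_m). \tag{9}$$

Let $D=48L^2$. Every interval $[b_m,b_{m+1}]$ meeting $[D-6L,D]$ has length at least $2L-1$. Consequently
$$\Psi(t)-\Psi(t-p)\ge p^2/4\quad\text{if }[t-p,t]\subset[D-6L,D]\text{ and }p\le2L-1. \tag{10}$$
This is clear if $[t-p,t]$ lies in one such interval. Otherwise it covers a final segment, of length $a$, of an interval of length $w\ge p$, and an initial segment of the next. The increase is then $\frac14[w^2-(w-a)^2+(p-a)^2]\ge p^2/4$.

**Proposition 4.** There is an absolute constant $K$ such that every finite $X\subset\Lambda$ satisfies
$$|X|\le\Psi(d(X))+K\sqrt{d(X)}.$$

*Proof.* We use induction on $|X|$. After compressing $X$, we show that either a small facet can be deleted without loss, or $X$ is almost a regular block.

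**Step 1: compression.** We use two-point symmetrization. Let $\sigma$ be a reflection preserving $\Lambda$ whose mirror avoids the origin. Replace each $x\in X$ by $\sigma x$ whenever $|\sigma x|<|x|$ and $\sigma x\notin X$. Since $|x-y|\le|x-\sigma y|$ for $x,y$ on the same side of the mirror, this does not decrease $E(X)$. Repeating the operation must stop, because it decreases $\sum|x|^2$.

If $x,y\in\Lambda$ differ by a vector parallel to a root or a coordinate axis, the reflection exchanging them preserves $\Lambda$. We may therefore assume:

> If $x\in X$, $y\in\Lambda$, $|y|<|x|$, and $y-x$ is parallel to a root or an axis, then $y\in X$.

Lines in direction $e_i\mp e_j$ are parametrized by $(\xi,\eta)=(x_i\pm x_j,x_l)$, where $l$ is the third index. These pairs range over $\Lambda_2=\{(\xi,\eta)\in\mathbb Z^2:\xi+\eta\text{ even}\}$. Call the six images of $X$ its *shadows*. They have the following properties.

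(a) *The sizes of the shadows sum to $d(X)$.* Indeed, each root line meets $X$ in at most one run.

(b) *If a shadow contains $(\xi,\eta)$, it contains every point of $\Lambda_2$ lying coordinatewise between $(0,0)$ and $(\xi,\eta)$.* The corresponding property holds for $X$, by norm-decreasing steps along roots and axes. For the shadow along $e_1-e_2$, say, choose a preimage in $X$ of least norm. It has $|x_1-x_2|\le1$, hence $x_1x_2\ge0$, and the property for $X$ applies.

(c) *If $x\in X$ and $w$ is a signed permutation of the coordinates, then $X$ has a point within distance $6$ of $wx$.* If $w$ is a reflection moving $x$, the last lattice point before $wx$ on the segment from $x$ lies in $X$ and is within distance $2$ of $wx$. Every $w$ is a product of at most three reflections.

**Step 2: small facets.** Write $d(X)=D=48L^2$. A point is determined by its runs in two directions, so $|X|\le D^2$. Choosing $K$ large therefore disposes of bounded $L$.

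Let $F_f$ be the set of points of $X$ maximizing $f$, and let $p_f$ count its runs parallel to the plane $f=0$. Deleting $F_f$ destroys these runs and splits no others. Hence
$$d(X\setminus F_f)\le D-p_f.$$

For a square form, $|F_f|\le p_f^2/4$. If $p_f\le2L-1$, then (10) gives $|F_f|\le\Psi(D)-\Psi(D-p_f)$, and the induction closes.

For a hexagonal form, (1) gives $p_f\ge3$ and $|F_f|\le(p_f^2+3)/12$. If $p_f\le6L-6$, split $[D-p_f,D]$ into intervals of lengths $p_f/3-1$, $p_f/3$ and $p_f/3+1$. By (10),
$$\Psi(D)-\Psi(D-p_f)\ge p_f^2/12+1/2,$$
and the induction again closes.

We may now assume that
$$p_f>A_f\cdot2L-1\ \text{ for square forms},\qquad p_f>A_f\cdot 2L-6\ \text{ for hexagonal forms}. \tag{11}$$
The remaining steps do not use the induction hypothesis, and their constants are absolute.

**Step 3: the smallest block containing $X$ is regular.** Let $H=\max_X\|x\|_1$ and $h=\max_X\|x\|_\infty$.

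Take a square form attaining $h$, say $x_1$. By (11), one of $x_2\pm x_3$ takes more than $L-\frac12$ values on $F_f$, all of the same parity. One of these values has modulus at least $L-2$. Hence
$$H\ge h+L-2. \tag{12}$$

After changing signs, $x_1+x_2+x_3$ attains $H$. The corresponding layer $F_f$ lies in the closed positive octant. By (11), some coordinate, say $x_3$, takes more than $2L-2$ values on it.

These values are consecutive integers. Indeed, from any point of $F_f$, norm-decreasing root steps within $F_f$ lead to a point whose coordinates differ by at most one. Write the values as $a,\dots,a+u$, and put $t=H-a-u$. Then
$$a\ge0,\qquad u\ge2L-3,\qquad t\ge H-h\ge L-2.$$

By (b), the shadow along $e_1-e_2$ contains all points of $\Lambda_2$ in
$$Q=\{0\le\xi\le u+t,\quad 0\le\eta\le a+u,\quad \xi+\eta\le H\}.$$
Put $\delta=H-3L+5\ge0$. Then
$$|Q|=\tfrac12u^2+ut+a(u+t)\ge4L^2-O(L)+(2L-3)\delta.$$
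By (b) and (c), each of the 24 quadrants of the six shadows contains a copy of $Q\cap\Lambda_2$, apart from $O(H)$ points. Since $\Lambda_2$ has density $1/2$, (a) gives
$$48L^2\ge12|Q|-O(L+\delta).$$
Thus $\delta=O(1)$, so $H=3L+O(1)$. From $h\ge u$ and (12) we get $h=2L+O(1)$. By (c), the smallest block $P\supset X$ is regular of size $L$.

**Step 4: $d(P)\le d(X)+O(1)$.** Each shadow of $P$ lies in the hexagon cut out by the six facet forms vanishing on the projection direction. These forms are $\pm\eta$ and $\frac12(\pm\xi\pm\eta)$.

A square form defines a side with $L+O(1)$ lattice points in two of the hexagons. A hexagonal form defines a side with $2L+O(1)$ lattice points in three of them. Exactly $p_f$ of the points on the sides belonging to $f$ lie in the shadows of $X$. By (11), only $O(1)$ boundary lattice points of the hexagons are missing from these shadows.

Now let $q$ be any missing lattice point of a hexagon, say in the first quadrant. Walk from $q$ to the boundary in steps $(2,0)$, and separately in steps $(1,1)$. Each form changes by at most one per step, so both walks land on the boundary. By (b), both endpoints are missing. The endpoints and the quadrant determine $q$. Hence only $O(1)$ points are missing altogether, and $d(P)\le d(X)+O(1)$.

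Let $m$ be the integer index of $P$ from Lemma 3. Then $d(X)\ge b_m-O(1)$. Since $\Psi'=O(L)$ in this range,
$$\Psi(d(X))\ge\Psi(b_m)-O(L)\ge|P|-O(L)\ge|X|-O(L).$$
This completes the induction if $K$ is large enough. ∎

To deduce the upper bound in Theorem A, let $X\subset\Lambda$ have $n$ points, and put
$$L=(n/16)^{1/3},\qquad \mu=48L=12\sqrt[3]{4n},\qquad D^*=b_{\lfloor\mu\rfloor}+2L\sqrt{\theta_n}.$$
Since $n=\mu^3/6912$, (9) gives $\Psi(D^*)=n+O(L)$. If $d(X)\le D^*$, Proposition 4 gives $\Psi(D^*)-\Psi(d(X))=O(L)$. By (10), applied with $D=D^*$, we then have $D^*-d(X)=O(\sqrt L)$. In all cases,
$$d(X)\ge D^*-O(\sqrt L)=48L^2+2L\,g(\theta_n)-O(\sqrt L). \tag{13}$$
Note that $48L^2=\gamma n^{2/3}$ and $2L=(n/2)^{1/3}$.

## 4. Constructions: proofs of Theorems A and B

Every large integer is the index of a regular block: start from a suitable $T_k$ with $k$ even, and raise one square facet boundedly many times. Twinning produces more indices.

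**Lemma 5.** Every large $m\in\frac14\mathbb Z$ is the index of a subset of a close packing, obtained by reflecting half of a regular block.

*Proof.* Put $\Sigma(x)=x_1+x_2+x_3$. For a regular block $P$, let $P^+=P\cap\{\Sigma\ge0\}$ and $P^0=P\cap\{\Sigma=0\}$. Let $\widehat P$ be the union of $P^+$ and its mirror image in the plane $\Sigma=0$. This is a subset of a close packing, and
$$|\widehat P|=2|P^+|-|P^0|,\qquad d(\widehat P)=2d(P^+)-d(P^0).$$
For even $k$, central symmetry shows that $\widehat{T_k}$ has the same size and deficit as $T_k$. Its index is therefore $48k+15$.

The facet belonging to $f=x_1$ lies in $\Sigma>0$, far from the mirror. Raising it raises the index of $\widehat P$ by $2$.

Now raise the facet belonging to $f=\frac12(x_1-x_2-x_3)$. On this facet $\Sigma=2x_1-3L+O(1)$. So $P^+$ gains a trapezoid with $L/2+O(1)$ rows, whose lengths decrease from $3L/2+O(1)$ to $L+O(1)$. The trapezoid has $\frac58L^2+O(L)$ points, and
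$$\tfrac12L+\tfrac32L+\tfrac32L+O(1)=\tfrac72L+O(1)$$
runs parallel to its plane.

No other runs are created. Indeed, each root $v$ with $f(v)=1$ has $\Sigma(v)\le0$, so the argument of Lemma 3 gives $x-v\in P^+$ for every new point $x$.

The planar hexagon $P^0$ gains one row of $3L/2+O(1)$ points. Its deficit is $3|P^0|+p(P^0)$, and so increases by $\frac92L+O(1)$.

Altogether, $\widehat P$ gains $\frac54L^2+O(L)$ balls, and its deficit increases by $7L-\frac92L+O(1)=\frac52L+O(1)$. Its index therefore rises by $5/4$.

Every large element of $\frac14\mathbb Z$ has the form $48k+15+2i+\frac54j$, with $k$ even and $i,j$ bounded nonnegative integers. ∎

We interpolate between indices by adding a partial square facet, as for the cubic lattice [1]. Keep the notation $L,\mu$ from (13). Take one of the packings above with index $m=\mu-\varphi$, where $0\le\varphi<1$. To reach $n$ balls we must add $j=\varphi L^2+O(L)$ balls.

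If $j\ge0$, place them in a nearly square array on a square facet in $\Sigma>0$. Each new ball touches four old ones, and the array has $2j-2\sqrt j+O(1)$ internal contacts. The deficit increases by $2\sqrt j+O(1)$. At most $O(L)$ balls fail to fit. We put them on a second square facet, at a further cost of $O(\sqrt L)$.

If $j<0$, then $|j|=O(L)$. Delete this many balls from the facet maximizing $\Sigma$, in lexicographic order. Each has at most six neighbours when deleted, so the deficit does not increase.

In both cases we obtain $n$ balls with deficit at most
$$\frac{(\mu-\varphi)^2}{48}+2L\sqrt\varphi+O(\sqrt L)=48L^2+2L\,g(\varphi)+O(\sqrt L). \tag{14}$$

Using blocks, we can take $\varphi=\theta_n$. Together with (13), this proves Theorem A. ∎

Using Lemma 5, we can take any $\varphi=\{\theta_n+j/4\}$. This proves the first inequality of Theorem B.

It remains to compare $g$ and $g_4$. The four available values of $\varphi$ are $a,a+\frac14,a+\frac12,a+\frac34$ for some $a\in[0,\frac14)$. Since $g$ is strictly concave, only the first or last can minimize it. Moreover,
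$$g(a+\tfrac34)-g(a)=\sqrt{a+\tfrac34}-\sqrt a-\tfrac34$$
is strictly decreasing and vanishes at $a=1/64$. Hence $g_4(\theta)<g(\theta)$ exactly when $1/64<\theta<49/64$.

Both functions are continuous, because $g(0)=g(1)$. Their difference therefore has a positive minimum on $I$, and Theorem A gives the gain $cn^{1/3}$. Finally, $12\sqrt[3]{4n}$ is equidistributed modulo one by Fejér's theorem, and $49/64-1/64=3/4$. This proves Theorem B. ∎

## 5. Arbitrary packings: proof of Theorem D

Let the balls have diameter one. We use two published results.

**(H)** (Hales [9]; see [10, Lemma 1].) If points $v_j$ have mutual distances at least $1$ and $1\le|v_j|\le1.26$, then
$$\sum_j\frac{1.26-|v_j|}{0.26}\le12.$$

**(V)** The union of the balls of radius $1$ about the $n$ centres has volume at least $n/\sqrt2$. This follows from [3] and the Kepler theorem [8]; see [4, §3.2].

Following [4], we study the boundary of a union of enlarged balls. The main change is that we estimate the *vector area* of each exposed patch rather than its area.

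Put $r=8/9$ and $\Omega=\bigcup_{x\in X}B(x,r)$. Write the part of $\partial\Omega$ on the sphere about $x$ as $x+rV_x$, where $V_x\subset\mathbb S^2$, and set
$$a_x=r^2\int_{V_x}w\,dw.$$

**Lemma 6.** If $x$ has $k$ contacts, then $|a_x|\le0.504\,(12-k)$. If $k=12$, then $V_x$ is empty.

*Proof.* Let $u_1,\dots,u_k$ be the contact directions. Then
$$V_x\subset U=\{w\in\mathbb S^2:w\cdot u_j\le9/16\text{ for all }j\}.$$
We always have $|a_x|\le\pi r^2<2.483$, which settles $k\le7$. If the area of $U$ is at most that of a cap of angular radius $\psi\le90^\circ$, rearrangement gives
$$|a_x|\le\pi r^2\sin^2\psi. \tag{15}$$

*The cases $k=11,12$.* For $w\in U$, the point $\frac98w$ has distance at least one from every $u_j$, and its weight in (H) exceeds $1/2$. Thus $U$ is empty if $k=12$. If $k=11$, any $w,w'\in U$ must satisfy $|w-w'|<8/9$. The spherical isodiametric inequality then gives (15) with $\sin\psi=4/9$, so $|a_x|<0.491$.

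*The cases $k=8,9,10$.* We use the cap-area argument of Fejes Tóth and Molnár. Let $c=\sqrt{2/3}$ and $\rho=\arccos c$. The $u_j$ are at least $60^\circ$ apart, so no three open caps of radius $\rho$ about them have a common point.

Split the overlap of each pair of caps along its common chord. On any one cap, the segments removed subtend disjoint boundary arcs, with half-angles $\phi\le\rho$. Such a segment has area
$$\sigma(\phi)=2\arctan(c\tan\phi)-2c\phi,$$
which is increasing and convex in $\phi$. The half-angles sum to at most $\pi$. So each cap retains area at least
$$2\pi(1-c)-5\sigma(\rho)-\sigma(\pi-5\rho)>0.9422>2\pi\cdot0.1499.$$

Since $\arccos(9/16)-\rho>20.5^\circ$, the $20.5^\circ$-neighbourhood of $U$ avoids all these caps. By the spherical isoperimetric inequality, (15) holds with
$$\psi=\arccos(0.1499k-1)-20.5^\circ.$$
For $k=10,9,8$ this gives $|a_x|<1.008,\ 1.42,\ 1.79$ respectively. ∎

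Let $X$ be an optimal packing of $n$ balls and write $d=d(X)$. By Theorem A, $d=O(n^{2/3})$. The numbers $12-k$ sum to $2d$. Hence at most $2d$ spheres meet $\partial\Omega$, and $\partial\Omega$ has area $O(d)$.

The centre nearest to any point outside $\Omega$ belongs to one of these spheres. So (V) gives
$$|\Omega|\ge n/\sqrt2-O(d).$$

Let $\chi_t$ be a standard mollifier of radius $t=n^{1/6}$, and put $f=\mathbf 1_\Omega*\chi_t$. Then $\|f-\mathbf 1_\Omega\|_1=O(td)$, so
$$\int f^{3/2}\ge n/\sqrt2-O(n^{5/6}).$$
By the divergence theorem,
$$\nabla f(y)=-\sum_{x\in X}r^2\int_{V_x}\chi_t(y-x-rw)\,w\,dw.$$
Replacing $\chi_t(y-x-rw)$ by $\chi_t(y-x)$ changes this by $O(d/t)$ in $L^1$. Lemma 6 therefore gives
$$\|\nabla f\|_1\le\sum_x|a_x|+O(d/t)\le1.008\,d+O(n^{1/2}).$$

The Sobolev form of the isoperimetric inequality, $\|\nabla f\|_1\ge(36\pi)^{1/3}\|f\|_{3/2}$, now yields
$$d\ge\frac{(18\pi)^{1/3}}{1.008}\,n^{2/3}-O(n^{1/2}).$$
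The coefficient exceeds $3.807$, which proves Theorem D. ∎
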